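\documentclass[12pt, reqno, a4paper]{amsart}

\title{Torus invariant K\"ahler structures on multiplicity free manifolds of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
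\newcommand{\Bc}{\mathcal{B}}
\newcommand{\TC}{T^{\C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Let $K$ be any compact connected Lie group. We show that a transversal multiplicity free $K$-manifold with trivial principal isotropy group has a $K$-invariant compatible complex structure as soon as it has one that is invariant under a maximal torus, provided that no facet of its momentum polytope contains the intersections of the polytope with two different walls. In semisimple rank two this proviso is not needed.
\end{abstract}

\maketitle

\section{Introduction}
Compact multiplicity free Hamiltonian manifolds of a torus are K\"ahler, by a theorem of Th.~Delzant \cite{delzant}. For a nonabelian compact connected Lie group $K$, such a manifold $M$ is still determined by its momentum polytope $\Pc$ and its principal isotropy group, as F.~Knop proved in \cite{knop}, but C.~Woodward \cite{woodward-kaehler} found that it need not have an invariant compatible complex structure. The obstruction he used is due to S.~Tolman \cite{tolman} and involves only a maximal torus $T$ of $K$. This raises the question whether $T$ always detects the obstruction: if $M$ has a $T$-invariant compatible complex structure, does it have a $K$-invariant one? The answer is affirmative for certain $\SO(5)$-manifolds, by \cite[Theorem 9.1]{woodward-spherical}, and for $\U(2)$-manifolds with trivial principal isotropy group, by the work \cite{gvw} of O.~Goertsches, B.~Van Steirteghem and N.~Wardenski. In both cases $\Pc$ is a polygon. The existence of $K$-invariant structures has been characterized for all $K$ in \cite{cpv}, but that criterion rests on the theory of spherical varieties, which says nothing about structures that are merely $T$-invariant.

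In this paper we answer the question affirmatively for every $K$, for the \emph{transversal} manifolds of \cite{woodward-classif}, under one hypothesis on the facets of $\Pc$ which is not needed in semisimple rank at most two. The precise statement is Theorem~\ref{thm:main}. It also says how to read the answer off $\Pc$: whenever $\Pc$ meets the wall of a simple root $\alpha$, every facet whose inward normal is positive on $\alpha$ has to contain that intersection. There is no restriction on the rank of $K$ or on the number of walls that $\Pc$ meets. We do not settle the remaining transversal cases or the non-transversal case; see Remark~\ref{rem:open}.

The difficulty is that the complexity of the $T$-action equals the number of positive roots. Like Tolman, we study closures of orbits of the complexified torus through their momentum polytopes, which are convex by \cite{atiyah}. In higher rank these polytopes may turn in the direction of any root, and they can no longer be followed edge by edge. We control them globally instead. Although $K$ does not preserve the complex structure, it sweeps an orbit closure $Y$ into a map $K\times_TY\to M$ between spaces of the same dimension. Hence the Weyl antisymmetrization of the polytope of $Y$ is a multiple of that of $\Pc$. An induction on the rank then provides enough linear inequalities to reduce this identity to one or two terms. The triangular matrices that appear along the way are those of D.~Luna's admissible maps (see \cite{avdeev}), and in the $K$-invariant case the analogous maps for orbit closures of a Borel subgroup were studied by M.~Brion \cite{brion-orbits}.

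Section~\ref{sec:background} describes the polytopes of transversal manifolds and collects facts about torus actions. In Section~\ref{sec:statement} we state the theorem and construct the $K$-invariant structures. Section~\ref{sec:lowest} contains the antisymmetrization identity and the induction on the rank, both valid for all transversal manifolds. Section~\ref{sec:positive} completes the proof.

\subsection*{Notation}
The rank of $K$ is $r$. We write $\Lambda\subset\ft^*$ for the weight lattice, $\Phi^+$ and $S$ for the positive and the simple roots, $W$ for the Weyl group and $\ft_+\subset\ft^*$ for the Weyl chamber. For $J\subset S$, the notations $W_J$ and $\Phi_J^+$ have their usual meaning. A point of $\ft_+$ is \emph{regular} if it lies on no wall. We view $\eta\in\ft$ as a linear function on $\ft^*$, and call it \emph{dominant} (\emph{regular dominant}) if it is nonnegative (positive) on $S$. All elements of $\ft$ that occur are rational, so that they generate circles. If $\mu$ is a momentum map for $K$, then $\mu_T$ is the one for $T$, and $\mu^\eta=\eta\circ\mu_T$. The signs of isotropy weights are chosen so that $\mu_T$ increases in their direction.

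\section{Background}\label{sec:background}
\subsection*{Transversal manifolds}
Let $(M,\omega,\mu)$ be a compact connected Hamiltonian $K$-manifold with trivial principal isotropy group, and let $\Pc=\mu(M)\cap\ft_+$. It is \textbf{multiplicity free} if $\mu^{-1}(x)$ is a single $K_x$-orbit for each $x\in\Pc$, or equivalently if $\dim M=\dim K+r$ \cite[Proposition A.1]{woodward-classif}. In that case $\Pc$ determines $M$ up to equivariant symplectomorphism \cite[Theorem 10.2]{knop}.

\begin{definition}
A \textbf{transversal $K$-manifold} is a compact connected multiplicity free $K$-manifold with trivial principal isotropy group such that $\fk_m\cap[\fk_{\mu(m)},\fk_{\mu(m)}]=0$ for all $m\in M$.
\end{definition}

The last condition says that $\mu$ is transversal to $\ft^*$. From now on $M$ is a transversal $K$-manifold. For a facet $E$ of $\Pc$, let $n_E\in\ft$ be the primitive inward normal, and let $\ell_E$ be the affine function with linear part $n_E$ that vanishes on $E$. We put
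\[R_\alpha=\Pc\cap\{\alpha^\vee=0\},\qquad I=\{\alpha\in S: R_\alpha\neq\emptyset\}.\]
The following description goes back to \cite{woodward-classif}.

\begin{lemma}\label{lem:shape}
The polytope $\Pc$ is simple and has dimension $r$. Moreover:
\begin{enumerate}[(a)]
\item For $\alpha\in I$, the face $R_\alpha$ has codimension two. The two facets $D,D'$ containing it, which we call the \textbf{$\alpha$-facets}, satisfy
\[n_D(\alpha)=n_{D'}(\alpha)=1,\qquad \ell_D+\ell_{D'}=\alpha^\vee,\qquad \ell_D\circ s_\alpha=-\ell_{D'}.\]
Every other facet $E$ that meets $R_\alpha$ has $n_E(\alpha)=0$. If $R_\alpha$ meets $R_\beta$ and $\alpha\ne\beta$, then $\alpha\perp\beta$.
\item If $x=\mu(m)\in\Pc$ is regular, then $K_m$ is the subtorus of $T$ whose Lie algebra is spanned by the $n_E$ with $x\in E$. The weights of $T_mM$ are the basis $(e_E)$ dual to $(n_E)$, the restrictions of the negative roots, and zero with multiplicity $r-\dim K_m$.
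\end{enumerate}
\end{lemma}
\begin{proof}
Let $x=\mu(m)\in\Pc$, $L=K_x^\C$ and $H=K_m^\C$, and let $V$ be the symplectic slice. By \cite[Section 2]{knop}, the variety $L\times_HV$ is spherical, and its weight monoid generates both the group $\Lambda$ and the cone spanned by $\Pc-x$. By transversality the Lie algebra of $H$ embeds into that of $L/[L,L]$, so $H^\circ$ is a torus which is central in $H$. It has an open orbit on the product of $V$ with the flag variety of $L$, and this product has dimension $\dim H$. Hence all simple factors of $L$ have rank one, we may assume $H\subset\TC$, and the simple roots $\alpha$ of $L$ together with the weights $\chi_i$ of $V^*$ form a rational basis of the characters of $H$. Write $\lambda|_H=\sum j_\alpha(\lambda)\alpha+\sum m_i(\lambda)\chi_i$. By Frobenius reciprocity, $\lambda$ lies in the weight monoid exactly when all the numbers
\[j_\alpha(\lambda),\quad \alpha^\vee(\lambda)-j_\alpha(\lambda),\quad m_i(\lambda)\]
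lie in $\N$. These linear functions are therefore integral on $\Lambda$. They are independent, because the $j_\alpha$ and $m_i$ form a basis of the Lie algebra of $H$, which meets the span of the $\alpha^\vee$ trivially. So they define the facets at $x$, and (a) follows. For regular $x$ we also get that $H$ is connected. The normal form of $M$ near $K\cdot m$ then gives (b).
\end{proof}

For a facet $D$, let $S_D\subset T$ be the circle generated by $n_D$. Let $N_D$ be the component of $M^{S_D}$ that contains the preimage under $\mu$ of the relative interior of $D$.

\begin{lemma}\label{lem:facet}
The manifold $N_D$ is transversal for the group $Z_K(S_D)/S_D$, which has rank $r-1$. Its momentum polytope $\Pc_D\subset\{\ell_D=0\}$, taken with respect to the positive roots on which $n_D$ vanishes, contains $D$ and agrees with $D$ near the regular points of $D$. If $D$ and $D'$ are the two $\alpha$-facets, then $N_D=s_\alpha N_{D'}$, and $\Pc_D$ contains $s_\alpha D'$ as well as a neighborhood in $\{\ell_D=0\}$ of the relative interior of $R_\alpha$.
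\end{lemma}
\begin{proof}
Lemma~\ref{lem:shape}(b) gives the dimension of $N_D$ and the triviality of its principal isotropy group, and transversality is inherited. Let $z$ lie in the relative interior of $R_\alpha$. It is regular for $N_D$. If it were a boundary point of $\Pc_D$, then $\alpha^\vee$ would define a facet of $\Pc_D$ through $z$. By Lemma~\ref{lem:shape}(b) for $N_D$, the points over $z$ would be fixed by $\alpha^\vee$, contrary to transversality. So $N_D$ has points over nearby $u$ with $\alpha^\vee(u)<0$. Since $s_\alpha u\in D'$, they lie in $s_\alpha N_{D'}$.
\end{proof}

For $w\in W$, let $\supp w\subset S$ be the set of simple roots that occur in its reduced words. Suppose that the coroots of $\supp w$ are nonnegative at $x\in\ft^*$, and write $x-wx=\sum_{\beta\in\supp w}c_\beta\beta$. The coefficients increase with $w$ in the Bruhat order. In particular,
\begin{equation}\label{eq:bruhat}
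c_\beta\ge\beta^\vee(x),\qquad\text{and}\qquad c_\beta\ge\beta^\vee(x)-\beta^\vee(\delta)\,\delta^\vee(x)\ \text{ if $\beta\ne\delta$ and $s_\beta s_\delta\le w$.}
\end{equation}

\subsection*{Attracting varieties}
A complex structure on $M$ is \textbf{compatible} if it makes $\omega$ a K\"ahler form. Suppose that $M$ carries a $T$-invariant one. By transversality and Lemma~\ref{lem:shape}, the set $M^T$ is finite. Hence $H^{2,0}(M)=0$ \cite{carrell-lieberman}, so $M$ is projective, and $\TC$ acts algebraically.

By a \textbf{$T$-variety} we mean an irreducible closed $\TC$-stable subvariety of $M$. We call it \textbf{toric} if it has dimension $r$ and a dense orbit. By \cite{atiyah}, the image under $\mu_T$ of a $T$-variety is a convex polytope whose vertices and edges are images of fixed points and of invariant curves. For a toric $T$-variety, the faces correspond to the orbits.

\begin{lemma}\label{lem:attr}
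\begin{enumerate}[(a)]
\item A local minimum $m$ of $\mu^\eta$ on a $T$-variety $X$ is a global minimum. This applies if $X$ is smooth at $m$, and $\eta$ fixes $m$ and is nonnegative on the weights of $T_mX$.
\item Let $\eta_1,\dots,\eta_s\in\ft$ fix $m$, and let $C$ be the component through $m$ of their common fixed set. There is a $T$-variety $A(m;\eta_1,\dots,\eta_s)$ containing $C$ with the following properties. It is smooth along $C$, and its tangent space there is the sum of the weight spaces on which all $\eta_j$ are nonnegative. It contains every $T$-variety on which all $\mu^{\eta_j}$ attain their minimum at $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Bia\l ynicki-Birula cell \cite{bb} of the points that flow, under the downward gradient flow of $\mu^\eta$, to the fixed component through $m$. It is smooth, irreducible and locally closed. A point close to $m$ and outside the cell flows below the level of $m$ while staying close to $m$. So in (a) an open subset of $X$ lies in the cell, and $X$ lies in its closure. For (b), take the cell of $\eta_1$, then the cell of $\eta_2$ inside it, and so on, and pass to the closure. The last property follows by repeating the argument for (a).
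\end{proof}

\section{Invariant compatible complex structures}\label{sec:statement}

\begin{definition}
Let $\alpha\in I$. A facet $F$ of $\Pc$ is \textbf{$\alpha$-positive} if $n_F(\alpha)>0$. It is \textbf{stray for $\alpha$} if it is $\alpha$-positive and does not contain $R_\alpha$. We call $\Pc$ \textbf{separated} if no facet contains both $R_\alpha$ and $R_\beta$ for two different roots $\alpha,\beta\in I$.
\end{definition}

Here is our main result. Its proof is completed at the end of Section~\ref{sec:positive}.

\begin{theorem}\label{thm:main}
Let $K$ be a compact connected Lie group with maximal torus $T$, and let $M$ be a transversal $K$-manifold with momentum polytope $\Pc$. Suppose that $\Pc$ is separated or that $K$ has semisimple rank at most two. Then the following are equivalent:
\begin{enumerate}[(1)]
\item $M$ has a $K$-invariant compatible complex structure.
\item $M$ has a $T$-invariant compatible complex structure.
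\item For each $\alpha\in I$, every $\alpha$-positive facet of $\Pc$ contains $R_\alpha$.
\end{enumerate}
\end{theorem}

\begin{example}
A generic coadjoint orbit of $\U(n+1)$ is a transversal $\U(n)$-manifold. Its polytope is the box $\lambda_1\ge x_1\ge\lambda_2\ge\dots\ge x_n\ge\lambda_{n+1}$, which meets all walls and is separated. Let $M$ be a manifold obtained from it by symplectic cuts that leave a neighborhood of the walls unchanged. By Theorem~\ref{thm:main}, $M$ has a $T$-invariant compatible complex structure if and only if the inward normal $(a_1,\dots,a_n)$ of every new facet satisfies $a_1\le\dots\le a_n$. The non-K\"ahler example of \cite{woodward-kaehler} is such a cut with $n=2$.
\end{example}

The implication from (3) to (1) is an instance of \cite[Theorem 7.16]{cpv}, and is modeled on \cite[Theorem 8.8]{woodward-spherical}. We derive it from the standard theory of spherical varieties, for which we refer to \cite{timashev}.

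\begin{proposition}\label{prop:construct}
If $\Pc$ has no stray facets, then $M$ has a $K$-invariant compatible complex structure.
\end{proposition}
\begin{proof}
Take $\Lambda$ as the lattice, $I$ as the set of spherical roots, and $S^p=\emptyset$. Take the $\alpha$-facets $D$, with functionals $n_D$, as the colors moved by $\alpha\in I$. By Lemma~\ref{lem:shape} and the hypothesis, $n_D(\beta)\le1$ for all $\beta\in I$, with equality exactly when $D$ is a $\beta$-facet. So Luna's axioms hold, and by \cite{luna,bravi-pezzini} there is a spherical homogeneous $K^\C$-space with these invariants. It has one further color $D_\delta$, with functional $\delta^\vee$, for each $\delta\in S\setminus I$.

The normals of the remaining facets lie in the valuation cone $\{\nu\in\ft:\nu(\alpha)\le0\text{ for all }\alpha\in I\}$. Consider the faces of $\Pc$ whose normal cone has a relative interior meeting the valuation cone. Color each such normal cone with the $\alpha$-facets containing the face. This is the colored fan of a complete spherical variety $X$.

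The closed orbits of $X$ correspond to certain vertices of $\Pc$. These vertices are regular, because $\alpha$ is positive on the interior of the normal cone at a vertex of $R_\alpha$. Thus, given a closed orbit, every simple root moves a color that does not contain it. By the local structure theorem, $X$ is locally along this orbit the product of an affine space and the affine toric variety of the normal cone. So $X$ is smooth by Lemma~\ref{lem:shape}(b).

Suppose that $\Pc$ is rational, and choose a rational $\lambda\in\Pc$. The $\mathbb Q$-divisor $\sum_E\ell_E(\lambda)E+\sum_{\delta\notin I}\delta^\vee(\lambda)D_\delta$ is ample by the criterion of \cite{brion-picard}. Since $\ell_D+\ell_{D'}=\alpha^\vee$, it can be linearized so that its canonical section has weight $\lambda$. Its momentum polytope is then $\Pc$ \cite{brion-image,brion-picard}. In general, the constant terms of the $\ell_E$ are a convex combination of nearby rational ones which also satisfy the relations $\ell_D+\ell_{D'}=\alpha^\vee$. The same combination of the resulting K\"ahler forms on $X$ has momentum polytope $\Pc$, by continuity from the case of rational coefficients. The principal isotropy group of $K$ on $X$ is trivial because the weight lattice of $X$ is $\Lambda$. Knop's uniqueness theorem now identifies $X$ with $M$.
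\end{proof}

\section{The lowest cell}\label{sec:lowest}
In this section and the next, $M$ carries a $T$-invariant compatible complex structure. The $K$-action need not preserve it, and enters through the following three lemmas.

\begin{lemma}\label{lem:anti}
Let $Y$ be a toric $T$-variety and $\Qc=\mu_T(Y)$. There is a constant $c$ such that
\begin{equation}\label{eq:anti}
\sum_{w\in W}\sgn(w)\,\one_\Qc(wx)=c\,\one_\Pc(x)\qquad\text{for almost all }x\in\ft_+.
\end{equation}
\end{lemma}
\begin{proof}
Let $\widetilde Y\to Y$ be an equivariant resolution. The action defines a $K$-equivariant map $K\times_T\widetilde Y\to M$ between closed oriented manifolds of dimension $\dim K+r$. So the integrals of the equivariantly closed form $e^{\omega+\mu}$ over the two manifolds differ by a constant factor, the degree of the map. Evaluate them at a regular $\xi\in\ft$. The Duistermaat--Heckman measure of $\widetilde Y$ is a positive multiple of Lebesgue measure on $\Qc$. Localization on $K/T$ therefore shows that the first integral is a nonzero constant times
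\[\prod_{\gamma\in\Phi^+}\xi(\gamma)^{-1}\sum_{w\in W}\sgn(w)\int_{\Qc}e^{\xi(wx)}\,dx.\]
The second integral is given by the same expression with $\Pc$ in place of $\Qc$. This follows from Harish-Chandra's formula, since a dense open subset of $M$ is $K\times_T\mu^{-1}(\operatorname{int}\Pc)$ and $\mu^{-1}(\operatorname{int}\Pc)$ is a principal $T$-bundle over $\operatorname{int}\Pc$. Now invert the Laplace transform.
\end{proof}

Let $\Omega=W_I\,\ft_+$. This is the convex cone on which the coroots of $\Phi^+\setminus\Phi_I^+$ are nonnegative.

\begin{lemma}\label{lem:omega}
Let $\xi$ be dominant and positive on $S\setminus I$. If $\mu^\xi$ attains its minimum on a $T$-variety $X$ at a point of $\mu^{-1}(\Pc)$, then $\mu_T(X)\subset\Omega$.
\end{lemma}
\begin{proof}
Let $L\subset K$ be the Levi subgroup with simple roots $I$. As $\Pc$ avoids the other walls, there is an equivariant map $\pi\colon M\to K/L$ whose fiber $M_I$ over the base point contains $\mu^{-1}(\Pc)$ and satisfies $\mu_T(M_I)\subset\Omega$. The base point is an isolated fixed point of $\xi$. So the fixed component of $\xi$ that contains the minima of $\mu^\xi$ on $X$ lies in $M_I$.

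Every vertex of $\mu_T(X)$ can be reached from a lowest one by edges along which $\xi$ increases. Suppose that such an edge comes from a curve joining a fixed point $p\in M_I$ to a fixed point $p'\notin M_I$. The image of the curve in $K/L$ is connected and is fixed by the subtorus that annihilates the edge. So the edge is parallel to a root $\gamma\in\Phi^+\setminus\Phi^+_I$, and $p'\in s_\gamma M_I$. Then $\gamma^\vee$ is positive at $\mu(p)$ and negative at $\mu(p')$. Hence $\xi$ decreases along the edge, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $\gamma$ be a root, and let $\eta,\eta_1,\dots,\eta_s$ fix $m$, with $\eta(\gamma)=1$ and $\eta_j(\gamma)=0$ for all $j$. Put $Z=A(m;\eta_1,\dots,\eta_s)$, and suppose that $\eta$ is nonpositive on the weights of $T_mZ$. Then $\gamma^\vee(\mu_T(p))\ge0$ for every $p\in Z$ with $\mu^\eta(p)=\mu^\eta(m)$.
\end{lemma}
\begin{proof}
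The orbit of $m$ under the subgroup $\SU(2)$ or $\SO(3)$ attached to $\gamma$ is connected and fixed by all $\eta_j$. So $Z$ is smooth at $s_\gamma m$, and its weights there are the reflections of its weights at $m$. By Lemma~\ref{lem:attr}(a), the function $\mu^{s_\gamma\eta}$ attains its maximum on $Z$ at $s_\gamma m$, where its value is $\mu^\eta(m)$. It remains to note that $s_\gamma\eta=\eta-\gamma^\vee$.
\end{proof}

\begin{proposition}\label{prop:lowest}
Let $\xi$ be regular dominant, and suppose that the face $B$ of $\Pc$ on which $\xi$ is minimal is not contained in a wall. Let $\Bc$ be the set of facets containing $B$, and let $b=\mu(m)$ lie in the relative interior of $B$.
\begin{enumerate}[(a)]
\item For each $\alpha\in I$, exactly one facet $D_\alpha\in\Bc$ is $\alpha$-positive, and it is an $\alpha$-facet.
\item The distinct facets $D_\alpha$ can be ordered so that $n_{D_\alpha}(\beta)=0$ whenever $D_\beta$ comes after $D_\alpha$.
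\item The variety $Y=A(m;\xi)$ is toric. Its polytope $\Qc$ satisfies $\Pc\subset\Qc\subset\Omega$, and $\ell_E\ge0$ on $\Qc$ for all $E\in\Bc$.
\end{enumerate}
\end{proposition}

We prove this by induction on $r$. The induction hypothesis is used as follows. Let $\xi$ be regular dominant, let $D$ be a facet, and let $B$ be the face \emph{of $D$} on which $\xi$ is minimal. Suppose that $B$ is not contained in a wall, and let $m$ lie over its relative interior. Applying (c) to $N_D$ gives a $T$-variety
\begin{equation}\label{eq:YD}
Y_D\subset N_D\quad\text{with}\quad\Pc_D\subset\mu_T(Y_D).
\end{equation}
It is smooth at $m$, and its nonzero weights there are the $e_E$ with $B\subset E\ne D$.

\begin{lemma}\label{lem:bottom}
In this situation, let $\gamma\in\Phi^+$ be such that $\gamma^\vee$ takes a negative value on $\Pc_D$. Then $n_D(\gamma)>0$, and $n_F(\gamma)\le0$ for every other facet $F$ containing $B$.
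\end{lemma}
\begin{proof}
We have $n_D(\gamma)\ne0$, since $\gamma$ is not a positive root for $N_D$. Put $\eta=n_D/n_D(\gamma)$ and $\eta_1=\xi-\xi(\gamma)\eta$. If $\beta\in\Phi^+$ and $\eta_1(-\beta)\ge0$, then $\eta(\beta)>0$. So among the weights of $T_mM$ on which $\eta_1$ is nonnegative, $\eta$ can be positive only on $e_D$.

If $n_D(\gamma)<0$, then $\eta(e_D)<0$, and we put $Z=A(m;\eta_1)$. If $n_D(\gamma)>0$ and $n_F(\gamma)>0$, then $\eta_2=n_F-n_F(\gamma)\eta$ is negative on $e_D$, and we put $Z=A(m;\eta_1,\eta_2)$. In both cases $Y_D\subset Z$ by Lemma~\ref{lem:attr}. Lemma~\ref{lem:sweep} then shows that $\gamma^\vee\ge0$ on $\mu_T(Y_D)$, which contradicts \eqref{eq:YD}.
\end{proof}

We also need a way to move off the walls. Let $x$ be a vertex of $\Pc$, and let $\xi=\sum_{E\ni x}a_En_E$ be generic and regular dominant. Suppose that for each wall $\beta^\vee=0$ through $x$, the coefficients $a_\beta,a'_\beta$ of the two $\beta$-facets are positive. The \textbf{reduction} of $\xi$ at $x$ is
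\[\xi'=\xi-\sum_\beta\min(a_\beta,a'_\beta)\,\beta^\vee.\]
By Lemma~\ref{lem:shape}(a) we have $\xi'(\beta)=|a_\beta-a_\beta'|>0$ for these $\beta$, and $\xi'\ge\xi$ on the other simple roots. So $\xi'$ is regular dominant. One $\beta$-facet has dropped out of its expansion for each $\beta$, and the remaining facets at $x$ intersect in a face that is not contained in a wall.

\begin{proof}[Proof of Proposition~\ref{prop:lowest}]
(a) Choose a generic $\tilde\xi$ close to $\xi$. Form the graph whose vertices are the facets of $\Pc$ and whose edges are the $\delta\in I$, with $\delta$ joining the two $\delta$-facets. Let $\mathcal K$ be the connected component containing the edge $\alpha$. Let $x$ be the $\tilde\xi$-lowest vertex of the union of the facets in $\mathcal K$, let $D\in\mathcal K$ contain $x$, and write $\tilde\xi=\sum_{E\ni x}a_En_E$.

We have $a_E>0$ for $E\ne D$. If $D$ is a $\beta$-facet and $x\in R_\beta$, then the other $\beta$-facet also belongs to $\mathcal K$, so that $a_D>0$ as well. In that case we take for $D$ the $\beta$-facet with the larger coefficient. Thus the reduction $\xi'$ of $\tilde\xi$ at $x$ is defined, and $D$ belongs to the set $\Bc'$ of remaining facets. Lemma~\ref{lem:bottom} applies to $\xi'$, $D$ and the face $\bigcap\Bc'$.

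Suppose that $D$ and $D'$ are the $\delta$-facets for some $\delta\in I$. By Lemma~\ref{lem:facet} we may take $\gamma=\delta$, and we get
\begin{equation}\label{eq:nonpos}
n_E(\delta)\le0\quad\text{for all }E\in\Bc'\setminus\{D\}.
\end{equation}
Since $\xi'(\delta)>0$, it follows that $a_D>0$. So $x$ is the $\tilde\xi$-lowest vertex of $\Pc$.

Next, $D'$ is not an $\varepsilon$-facet for any $\varepsilon\ne\delta$. Otherwise let $D''$ be the second $\varepsilon$-facet, and put $\gamma=s_\delta\varepsilon\in\Phi^+$. Then $n_D(\gamma)=-n_{D'}(\varepsilon)=-1$, and $N_D=s_\delta s_\varepsilon N_{D''}$. The positive roots whose coroots are negative at a generic point of $s_\delta s_\varepsilon D''$ are $\delta$ and $\gamma$, and $n_D$ vanishes on neither. So this point lies in $\Pc_D$, contrary to Lemma~\ref{lem:bottom}.

Hence $\mathcal K$ is a star with center $D$. In particular $D$ is an $\alpha$-facet, and \eqref{eq:nonpos} holds for $\delta=\alpha$. As $\tilde\xi$ is close to $\xi$, we have $x\in B$, and the coefficients $a_E$ with $E\notin\Bc$ are small. No root has both of its facets in $\Bc$, so $\Bc\subset\Bc'$. Finally, $\xi(\alpha)>0$ forces $D\in\Bc$.

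(b) By (a), $n_{D_\alpha}(\beta)\le0$ if $D_\alpha\ne D_\beta$. If there were no such ordering, we could find $\beta_1,\dots,\beta_s\in I$, indexed cyclically and with distinct facets $D_{\beta_i}$, such that $n_{D_{\beta_i}}(\beta_{i+1})\le-1$ for all $i$. Then all $n_E$ with $E\in\Bc$ would be nonpositive on $\beta_1+\dots+\beta_s$. But $\xi$ is a positive combination of them.

(c) The nonzero weights of $T_mY$ are the $e_E$ with $E\in\Bc$. So $Y$ is toric, $\Qc$ agrees with $\Pc$ near $b$, and $\ell_E\ge0$ on $\Qc$. Lemma~\ref{lem:omega} gives $\Qc\subset\Omega$. Now let $x\in\Pc$ and $1\ne w\in W_I$. Choose $\delta\in\supp w$ such that $D_\delta$ comes as early as possible, and let $D'_\delta$ be the other $\delta$-facet. By (b) and \eqref{eq:bruhat},
\begin{equation}\label{eq:control}
\ell_{D_\delta}(wx)\le\ell_{D_\delta}(x)-\delta^\vee(x)=-\ell_{D'_\delta}(x).
\end{equation}
So for $x$ in the interior of $\Pc$, only $w=1$ can contribute to \eqref{eq:anti}. Points near $b$ show that $c=1$, and hence $\Pc\subset\Qc$.
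\end{proof}

\section{Positive facets}\label{sec:positive}
Let $\xi_I$ be dominant and vanish on exactly the simple roots in $I$. Choose a generic regular dominant element close to $\xi_I$, and let $\xi$ be its reduction at the vertex $x$ where it is minimal. We use the notation $B$, $\Bc$, $b$, $m$, $Y$, $\Qc$ of Proposition~\ref{prop:lowest} for this $\xi$. The element $\xi_I$ is also minimal at $x$, and it vanishes on each $\beta$ whose wall contains $x$. So it is a nonnegative combination of the $n_E$ with $E\in\Bc$.

We begin with two lemmas that do not require $\Pc$ to be separated. They deal with stray facets that meet the $\alpha$-facet $D'_\alpha$ not containing $B$.

\begin{lemma}\label{lem:adjacent}
If $\alpha\in I$ has a stray facet, then it has one that meets an $\alpha$-facet.
\end{lemma}
\begin{proof}
Suppose not. Let $z$ lie in the relative interior of a stray facet $F$, and name the $\alpha$-facets so that $\ell_D(z)\le\ell_{D'}(z)$. The point $z'=z-\ell_D(z)\alpha$ satisfies $\ell_D(z')=0$, and $\ell_E(z')\ge0$ for all facets $E$ that meet $D$. So $z'\in D$, although $\ell_F(z')<0$.
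\end{proof}

\begin{lemma}\label{lem:far}
Let $F$ be stray for $\alpha$, and let $v$ be a regular point in the relative interior of $F\cap D'_\alpha$. Then $wv\in\Qc$ for some $w\notin\{1,s_\alpha\}$.
\end{lemma}
\begin{proof}
The polytope $\Qc$ contains $\Pc$. It also contains $s_\alpha v$, by Lemma~\ref{lem:facet} and \eqref{eq:YD}, since $Y_{D_\alpha}\subset Y$. Both $F$ and $D'_\alpha$ are $\alpha$-positive, so convexity shows that $v$ is an interior point of $\Qc$. If the lemma were false, \eqref{eq:anti} would give $s_\alpha x\in\Qc$ for almost all $x$ near $v$ with $\ell_F(x)<0<\ell_{D'_\alpha}(x)$. But $\ell_{D_\alpha}(s_\alpha x)=-\ell_{D'_\alpha}(x)<0$.
\end{proof}

In the next three lemmas $\Pc$ is separated. We number $I=\{\alpha_1,\dots,\alpha_k\}$ as in Proposition~\ref{prop:lowest}(b). We write $D_j,n_j,\ell_j$ for the $\alpha_j$-facet in $\Bc$, its normal and its affine function, and $D'_j,n'_j,\ell'_j$ for those of the other $\alpha_j$-facet. These $2k$ facets are distinct, and
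\begin{equation}\label{eq:triangular}
n_j(\alpha_j)=1,\qquad n_j(\alpha_l)\le0\ \text{ for }l<j,\qquad n_j(\alpha_l)=0\ \text{ for }l>j.
\end{equation}

\begin{lemma}\label{lem:flip}
Fix $j$ and put $\delta=\alpha_j$. For $E\in\Bc\setminus\{D_j\}$, put $\zeta_E=\ell_E-n_E(\delta)\ell_j$.
\begin{enumerate}[(a)]
\item Every $\delta$-positive facet $F\ne D_j$ that meets $D_j$ is one of the $D'_l$.
\item There is a toric $T$-variety $Y^\sharp$ containing $s_\delta m$, on which $\mu^{\xi_I}$ is minimal at $s_\delta m$, with the following property. Its polytope $\Qc^\sharp\subset\Omega$ contains a neighborhood of $b$ in $\Pc$, and $\ell'_j$ and all $\ell_E$ and $\zeta_E$ with $E\in\Bc\setminus\{D_j\}$ are nonnegative on it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu_E$ be the linear part of $\zeta_E$; it vanishes on $\delta$. For $l\ne j$, abbreviate $\zeta_l=\zeta_{D_l}$ and $\nu_l=\nu_{D_l}$. By \eqref{eq:triangular},
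\begin{equation}\label{eq:nu}
\nu_l(\alpha_l)=1,\qquad\nu_l(\alpha_{l'})=0\ \text{ for }l'>l.
\end{equation}
Let $Y^\flat=A(m;-n_j,\xi_I,(\nu_E)_E)$. If a weight $-\gamma$ with $\gamma\in\Phi^+$ occurs in $T_mY^\flat$, then $\gamma\in\Phi^+_I$ because of $\xi_I$, and $\gamma=\delta$ by \eqref{eq:nu}. So the nonzero weights of $T_mY^\flat$ are $-\delta$ and the $e_E$ with $E\ne D_j$, and $Y^\flat$ is toric. Its polytope $\Qc^\flat$ lies in $\Omega$ and satisfies $\ell_j\le0$ and $\zeta_E\ge0$. It contains $\Pc_{D_j}$, because $Y_{D_j}\subset Y^\flat$.

Let $v\in D_j$ be a regular point that lies on none of the $D'_l$. Suppose that $w\in W_I\setminus\{1,s_\delta\}$, and let $l\ne j$ be minimal with $\alpha_l\in\supp w$. By \eqref{eq:nu} and \eqref{eq:bruhat},
\[\zeta_l(wv)\le\ell_l(v)-\alpha_l^\vee(v)=-\ell'_l(v)<0.\]
So near $v$ the identity \eqref{eq:anti} for $Y^\flat$ reads
\[\one_{\Qc^\flat}(x)-\one_{\Qc^\flat}(s_\delta x)=c\,\one_\Pc(x).\]
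Points in the interior of $\Pc$ show that $c\in\{0,-1\}$. If $c=0$, then $s_\delta\Qc^\flat$ agrees with $\Qc^\flat$ near $v$. By convexity $\ell_j\le0$ on $s_\delta\Qc^\flat$, that is, $\ell'_j\ge0$ on $\Qc^\flat$. This is impossible, since $\ell'_j$ equals $\delta^\vee$ on $\Pc_{D_j}$ and takes negative values there. Hence $c=-1$, and
\begin{equation}\label{eq:union}
s_\delta\Qc^\flat=\Pc\cup\Qc^\flat\quad\text{near }v.
\end{equation}

(a) If $F$ is none of the $D'_l$, we may take $v$ in the relative interior of $F\cap D_j$. The convex set $s_\delta\Qc^\flat$ contains $s_\delta v$ and a neighborhood of $v$ in $\Pc$. Both $F$ and $D_j$ are $\delta$-positive, so $v$ is an interior point of it. But points with $\ell_F<0<\ell_j$ lie neither in $\Pc$ nor in $\Qc^\flat$.

(b) Take $v=b$. On $\Qc^\flat$ we have $\ell_E=\zeta_E+n_E(\delta)\ell_j\ge0$, since $n_E(\delta)\le0$. By \eqref{eq:union} and convexity, $\ell_E\ge0$ on $s_\delta\Qc^\flat$. So $s_\delta\Qc^\flat$ has all the properties required of $\Qc^\sharp$. To realize it, pull back the complex structure by a representative of $s_\delta$ in $K$. The result is again $T$-invariant and compatible. Let $Y^\sharp$ be the image under this representative of the variety $Y^\flat$ formed for the new structure.
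\end{proof}

We now argue by descending induction on $i$. So fix $i$, put $\alpha=\alpha_i$, and assume that no $\alpha_l$ with $l>i$ has a stray facet. For $l'>i$ and $l\ne l'$ we then have $n'_l(\alpha_{l'})\le0$, and therefore
\begin{equation}\label{eq:luna}
\alpha_l^\vee(\alpha_{l'})\le n_l(\alpha_{l'})\le0.
\end{equation}

\begin{lemma}\label{lem:leaf}
No $D'_j$ is stray for $\alpha$.
\end{lemma}
\begin{proof}
Suppose that $j\ne i$ and $\kappa=n'_j(\alpha)>0$, and put $\delta=\alpha_j$. Then $n_j(\alpha)=\delta^\vee(\alpha)-\kappa<0$, so $j>i$ and $n_i(\delta)=0$. Take $Y^\sharp$ from Lemma~\ref{lem:flip} for this $j$. The face $\Qc'=\Qc^\sharp\cap\{\ell_i=0\}$ is a facet of $\Qc^\sharp$ containing a neighborhood of $b$ in $D_i$. The corresponding orbit closure $Y'$ contains $s_\delta m$. This point lies in $N_{D_i}$, because $\delta$ is a root of $Z_K(S_{D_i})$. So $Y'$ is a toric $T$-variety of $N_{D_i}$. We will show that $\alpha^\vee$ takes a negative value on $\Qc'$, and then that it cannot.

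Let $z\in D_i$ lie on no facet other than $D_i$ and $D'_i$, and let $w\ne1$ belong to the Weyl group of $N_{D_i}$, which is the stabilizer of $n_i$. We claim that $wz\notin\Qc^\sharp$. Suppose otherwise. Then $w\in W_I$. Let $l$ be the smallest index in $\supp w$. We have $l\ne i$, because $n_i$ is nonnegative on $\alpha_i,\dots,\alpha_k$, so that its stabilizer in the corresponding parabolic subgroup is generated by the reflections in $\alpha_{i+1},\dots,\alpha_k$. If $l\ne j$, then \eqref{eq:control} gives $\ell_l(wz)<0$. So $l=j$.

Suppose first that no neighbor $\beta$ of $\delta$ in the Dynkin diagram satisfies $s_\beta s_\delta\le w$. Then $w=s_\delta w'$ with $\delta\notin\supp w'$. By \eqref{eq:triangular} we get $\ell'_j(wz)=-\ell_j(w'z)=-\ell_j(z)<0$, a contradiction.

So there is such a neighbor $\beta$. Let $\Sigma$ be the connected component of $\supp w\setminus\{\delta\}$ containing $\beta$, and now let $l$ be the smallest index in $\Sigma$. By \eqref{eq:nu} and \eqref{eq:luna}, $\nu_l$ vanishes on all roots of $\supp w$ other than $\alpha_l$. The only neighbor of $\delta$ in $\Sigma$ is $\beta$. Hence \eqref{eq:bruhat} and \eqref{eq:luna} give
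\[\zeta_l(wz)\le\bigl(\ell_l(z)-n_l(\delta)\ell_j(z)\bigr)-\bigl(\alpha_l^\vee(z)-\alpha_l^\vee(\delta)\delta^\vee(z)\bigr)\le-\ell'_l(z)<0.\]
This proves the claim.

Near every such $z$, the identity \eqref{eq:anti} for $Y'\subset N_{D_i}$ thus reads $\one_{\Qc'}=c\,\one_{\Pc_{D_i}}$. Taking $z$ close to $b$ gives $c=1$. Taking $z$ in the relative interior of $R_\alpha$ and using Lemma~\ref{lem:facet}, we find that $\alpha^\vee$ takes negative values on $\Qc'$.

On the other hand, consider
\[Z=A(s_\delta m;\ n'_j-\kappa n_i,\ n_1,\dots,n_{i-1},\ \xi_I).\]
The listed elements fix $s_\delta m$, because $s_\delta n'_j=-n_j$ while $n_1,\dots,n_i$ and $\xi_I$ are fixed by $s_\delta$. All of them vanish on $\alpha$. By Lemma~\ref{lem:flip}(b), their Hamiltonians attain their minimum on $Y'$ at $s_\delta m$, so $Y'\subset Z$. We check that $n_i$ is nonpositive on the weights of $Z$ at $s_\delta m$. Among the weights $s_\delta e_E$, it is positive only on $s_\delta e_{D_i}$. This weight does not occur, since $n'_j-\kappa n_i$ takes the value $-\kappa$ on it. If $s_\delta(-\gamma)$ occurs with $\gamma\in\Phi^+$, then $\gamma$ is a combination of $\alpha_i,\dots,\alpha_k$, because of $\xi_I$ and \eqref{eq:triangular}. So $n_i(s_\delta(-\gamma))=-n_i(\gamma)\le0$. Now Lemma~\ref{lem:sweep}, with $\eta=n_i$ and the root $\alpha$, shows that $\alpha^\vee\ge0$ on $\Qc'$. This is the desired contradiction.
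\end{proof}

\begin{lemma}\label{lem:nostray}
The root $\alpha$ has no stray facet.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:adjacent} gives a stray facet $F$ that meets $D_i$ or $D'_i$. By Lemma~\ref{lem:leaf}, it is none of the $D'_l$. By Lemma~\ref{lem:flip}(a), it therefore meets $D'_i$. Let $v$ lie in the relative interior of $F\cap D'_i$. This point is regular and lies on no $D'_l$ with $l\ne i$.

Suppose that $wv\in\Qc$ with $w\ne1$. Then $w\in W_I$, and by \eqref{eq:control} the smallest index in $\supp w$ is $i$. In the notation of \eqref{eq:bruhat} we have $0\le\ell_i(wv)=\alpha^\vee(v)-c_\alpha$. So no neighbor $\beta$ of $\alpha$ satisfies $s_\alpha s_\beta\le w$, and hence $w=w's_\alpha$ with $\alpha\notin\supp w'$. Assume that $w'\ne1$, and let $l$ be the smallest index in $\supp w'$. The coroots of $\supp w'$ are positive at $s_\alpha v$, so \eqref{eq:bruhat} and Lemma~\ref{lem:leaf} give
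\[\ell_l(wv)\le-\ell'_l(s_\alpha v)=-\ell'_l(v)+\alpha^\vee(v)\,n'_l(\alpha)<0.\]
Thus $w=s_\alpha$, which contradicts Lemma~\ref{lem:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{prop:construct}. Assume (2). If $\Pc$ is separated, then (3) follows from Lemma~\ref{lem:nostray} by descending induction on $i$.

It remains to treat the case where $S=\{\alpha,\beta\}$ and one facet $D$ contains both $R_\alpha$ and $R_\beta$. Let $D'_\alpha$ and $D'_\beta$ be the other $\alpha$-facet and the other $\beta$-facet. Then $n_{D'_\alpha}(\beta)=\alpha^\vee(\beta)-1<0$, and likewise $n_{D'_\beta}(\alpha)<0$. So $D\in\Bc$ by Proposition~\ref{prop:lowest}(a) and (b). Suppose that $F$ is stray for $\alpha$, say. By Lemma~\ref{lem:adjacent} we may assume that it meets $D$ or $D'_\alpha$. The intersection is not contained in a wall, since $F\ne D'_\beta$.

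If $F$ meets $D$, then $n_F+tn_D$ is regular dominant for large $t$, and its minimum on $D$ is attained exactly on $F\cap D$. This contradicts Lemma~\ref{lem:bottom}. If $F$ meets $D'_\alpha$, let $v$ lie in the relative interior of the intersection. Then $\ell_D(s_\beta v)=-\ell_{D'_\beta}(v)<0$. If $\supp w=S$, then $\ell_D(wv)\le\alpha^\vee(v)-\alpha^\vee(v)-\beta^\vee(v)<0$ by \eqref{eq:bruhat}. This contradicts Lemma~\ref{lem:far}.
\end{proof}

\begin{remark}\label{rem:open}
Separatedness is essential in \eqref{eq:nu}. If a facet contains both $R_\alpha$ and $R_\beta$, then the inequalities of Lemma~\ref{lem:flip} no longer exclude the reflection $s_\beta$. This situation occurs, for instance, for $\SO(2n)$ acting on a generic coadjoint orbit of $\SO(2n+1)$. We do not know whether (2) implies (3) for such polytopes in semisimple rank at least three, although Proposition~\ref{prop:lowest} holds for them and gives necessary conditions. Nor does our argument cover non-transversal manifolds, which may have $T$-fixed points over the walls. For $K=\U(2)$ those are treated in \cite{gvw}.
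\end{remark}

\end{document}
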